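\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Coherence of rings of differential operators of quasi-homogeneous singularities}
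\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the ring of differential operators of a normal affine variety is coherent. First we show that, for a cone over an abelian variety in any characteristic, it is neither left nor right coherent. This disproves Eriksen's conjecture on the cubic cone. Next we prove the same for a cone over any complex curve of positive genus. Using this, we determine the normal complex surfaces with quasi-homogeneous singularities whose rings of differential operators are coherent: they are those with only quotient singularities. Finally we propose a conjecture for normal varieties in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finitely generated commutative algebra over an algebraically closed field $K$, and let $D(R)$ denote Grothendieck's ring of $K$-linear differential operators on $R$ \cite{EGA}. A ring is \emph{right coherent} if each finitely generated right ideal is finitely presented. Equivalently, each homomorphism between free right modules of finite rank has a finitely generated kernel. Left coherence is defined similarly. This paper concerns the coherence of $D(R)$ for normal domains $R$.

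In characteristic zero, $D(R)$ is Noetherian when $R$ is regular. It remains so for domains of dimension one, by Muhasky \cite{Muhasky} and Smith--Stafford \cite{SS}, and for quotient singularities, by Kantor \cite{Kantor} and Levasseur \cite{Levasseur}. On the other hand, Bernstein--Gel'fand--Gel'fand \cite{BGG} found that, for the cubic cone
$$
R=\C[x,y,z]/(x^3+y^3+z^3),
$$
the algebra $D(R)$ is neither Noetherian nor finitely generated. Vigu\'e \cite{Vigue} extended the failure of finite generation to normal cones over curves of positive genus. In positive characteristic, even $D(K[x])$ is not Noetherian.

Eriksen \cite{Eriksen} proposed coherence as a substitute for the Noetherian property, and asked when $D(R)$ is coherent. He proved that it is coherent for every smooth connected algebra in positive characteristic, and he conjectured that it is coherent for the cubic cone in characteristic zero. The results of \cite{BGG} and \cite{Vigue} do not decide this, since a coherent algebra need not be Noetherian or finitely generated.

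We show that the conjecture is false. For the cubic cone over any field of characteristic different from three, $D(R)$ is neither left nor right coherent (Corollary \ref{cor:cubic}). In characteristic zero, the right ideal generated by $x+y$ and $z$ is not finitely presented (Example \ref{ex:cubic}).

We also answer Eriksen's question for all normal complex affine surfaces $\Spec R$ with quasi-homogeneous singularities. For these, $D(R)$ is coherent on one side if and only if it is Noetherian on both sides, and this happens exactly when all the singularities are quotient singularities (Theorem \ref{thm:main}). The obstruction to coherence is local, and it applies in higher dimensions as well (Theorem \ref{thm:local}).

If $D(R)$ is right coherent, then for every reflexive module $M$ the right module $D(R,M)$ of differential operators from $R$ to $M$ is finitely generated. For a cone, we look for a module $M$ of rank one for which this fails. As in \cite{BGG}, we regard a homogeneous operator on the cone as a family of operators between line bundles on the base, and we construct operators by lifting symbols.

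For an abelian variety, a nontrivial line bundle in $\Pic^0$ suffices. For a curve of higher genus, we count the zeros of the symbol. This number is additive under composition. For a suitable $M$, its least value on $D(R,M)$ is taken by operators of arbitrarily large order. Finite generation would then force the existence of operators of positive order whose symbols have no zeros, and the classical degree formula for regular differential equations excludes them.

Section \ref{sec:rings} gives a necessary condition for coherence and describes its behavior under \'etale maps. Section \ref{sec:cones} describes homogeneous operators on cones. We treat abelian varieties in Section \ref{sec:abelian} and curves in Section \ref{sec:curves}. In Section \ref{sec:coherence}, we deduce the criterion for surfaces and state a conjecture.

\section{Rings of Differential Operators}
\label{sec:rings}

In this section, the characteristic of $K$ is arbitrary. All commutative algebras are finitely generated normal domains, and reflexive modules are finitely generated.

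For $R$-modules $M$ and $N$, let $D^j(M,N)$ be the space of differential operators from $M$ to $N$ of order at most $j$. Put $D(M,N):=\bigcup_jD^j(M,N)$, so that $D(R)=D(R,R)$. By composition, $D(R,M)$ is a right $D(R)$-module, and $D(M,R)$ is a left one.

We use the following standard facts (see \cite[\S16.8]{EGA}). We have $D^j(M,N)=\Hom_R(J^jM,N)$, where $J^jM$ is the module of principal parts. Hence, if $M$ and $N$ are reflexive, operators defined outside a closed set of codimension at least two extend uniquely. Since principal parts commute with \'etale base change, for an \'etale homomorphism $R\to R'$ and finitely generated $M,N$ we have
\begin{equation}\label{eq:etale}
D(R'\otimes_RM,\,R'\otimes_RN)\simeq R'\otimes_RD(M,N)\simeq D(M,N)\otimes_RR'.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $M$ be a reflexive $R$-module. If $D(R)$ is right coherent, then $D(R,M)$ is finitely generated. If $D(R)$ is left coherent, then $D(M,R)$ is finitely generated.
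\end{lemma}

\begin{proof}
Dualizing a presentation of $M^*=\Hom_R(M,R)$, we obtain an exact sequence $0\to M\to R^a\to R^b$. Hence $D(R,M)$ is the kernel of a homomorphism $D(R)^a\to D(R)^b$ of right modules. Likewise, a presentation $R^d\to R^c\to M\to0$ exhibits $D(M,R)$ as the kernel of a homomorphism $D(R)^c\to D(R)^d$ of left modules.
\end{proof}

Let $x$ be a closed point of $\Spec R$. We say that a right $D(R)$-module $N$ is \emph{finitely generated at $x$} if it has a finitely generated submodule $N_1$ with $(N/N_1)\otimes_RR_x=0$. The definition for left modules is symmetric. Consider the following conditions on $R$ at $x$.
\begin{enumerate}
\item[$(F_r)$] $D(R,M)$ is finitely generated at $x$ for every reflexive $M$.
\item[$(F_l)$] $D(M,R)$ is finitely generated at $x$ for every reflexive $M$.
\end{enumerate}

\begin{lemma}\label{lem:local}
Each of $(F_r)$ and $(F_l)$ depends only on the $K$-algebra $\widehat{R_x}$.
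\end{lemma}

\begin{proof}
We treat $(F_r)$; the other case is symmetric. By \cite[Corollary 2.6]{Artin}, two pointed varieties with isomorphic complete local rings have a common \'etale neighborhood. It therefore suffices to compare $(R,x)$ with $(R',x')$, where $R\to R'$ is \'etale and $x'$ lies over $x$.

Let $M$ be a reflexive $R$-module, and put $N:=D(R,M)$. By \eqref{eq:etale},
$$
D(R',R'\otimes_RM)=N\otimes_RR'=N\otimes_{D(R)}D(R').
$$
Every finitely generated submodule of this module lies in $N_1\otimes_RR'$ for some finitely generated $N_1\subseteq N$. Since $R_x\to R'_{x'}$ is faithfully flat, $N$ is finitely generated at $x$ if and only if $N\otimes_RR'$ is finitely generated at $x'$.

It remains to see that each reflexive $R'$-module $M'$ is a direct summand of $R'\otimes_RM$ for some reflexive $M$. Since $R'$ is a separable $R$-algebra, the multiplication $R'\otimes_RM'\to M'$ has an $R'$-linear section. Its image lies in $R'\otimes_RM_0$ for a finitely generated $R$-submodule $M_0\subseteq M'$. Thus $M'$ is a direct summand of $R'\otimes_RM_0$, and hence of its double dual $R'\otimes_RM_0^{**}$.
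\end{proof}

We call $R$ \emph{positively graded} if $R=\bigoplus_{n\geq0}R_n$ with $R_0=K$. The point defined by $\bigoplus_{n>0}R_n$ is the \emph{vertex}. For a graded reflexive module $M$, the modules $D(R,M)$ and $D(M,R)$ are $\Z$-graded; an operator of degree $k$ raises degrees by $k$.

\begin{proposition}\label{prop:necessary}
Let $R$ be positively graded. Suppose that the completion of $S$ at some closed point is isomorphic to that of $R[u_1,\ldots,u_m]$ at its vertex, where $m\geq0$. If $D(S)$ is right coherent, then $D(R,M)$ is finitely generated for every graded reflexive $R$-module $M$. If $D(S)$ is left coherent, then the same holds for $D(M,R)$.
\end{proposition}

\begin{proof}
Again we treat the right-hand case. By Lemmas \ref{lem:kernel} and \ref{lem:local}, $R[u]$ satisfies $(F_r)$ at the vertex. Put $N:=D(R,M)$. We have
$$
D(R[u],M[u])=N\otimes_KD(K[u]).
$$
Hence there is a finitely generated graded submodule $N_1\subseteq N$ such that $(N/N_1)\otimes_KD(K[u])$ vanishes after localization at the vertex. If $v\in N/N_1$ were a nonzero homogeneous element, the annihilator of $v\otimes1$ in $R[u]$ would be a proper homogeneous ideal, and $v\otimes 1$ would survive this localization. Therefore $N=N_1$.
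\end{proof}

\begin{lemma}\label{lem:cover}
Let $R\subseteq R'$ be a finite extension which is \'etale outside a closed subset of $\Spec R$ of codimension at least two. Let $M$ be a reflexive $R'$-module. Then $M$ is reflexive over $R$. If $D(R,M)$ is finitely generated over $D(R)$, then $D(R',M)$ is finitely generated over $D(R')$. The same implication holds for $D(M,R)$ and $D(M,R')$.
\end{lemma}

\begin{proof}
The module $M$ is torsion-free over $R$ and satisfies Serre's condition $(S_2)$, so it is reflexive. Each $Q\in D(R)$ lifts uniquely over the \'etale locus, and hence to an operator $Q'\in D(R')$. We have $Q'|_R=Q$ and $\tr\circ\, Q'=Q\circ\tr$, where $\tr\colon R'\to R$ is the trace. Thus the maps
\begin{align*}
D(R',M)&\longrightarrow D(R,M),& P&\longmapsto P|_R,\\
D(M,R')&\longrightarrow D(M,R),& P&\longmapsto\tr\circ\,P
\end{align*}
are $D(R)$-linear. They are bijective. Indeed, it suffices to check this on sheaves over the \'etale locus. After an \'etale base change, the cover becomes a disjoint union of copies of the base, and the assertion is then clear. Therefore generators over $D(R)$ give generators over $D(R')$.
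\end{proof}

\section{Operators on Cones}
\label{sec:cones}

In this section, $Y$ is a smooth projective variety of positive dimension over $K$, and $L$ is an ample line bundle on $Y$. We write tensor products of line bundles by juxtaposition. For a line bundle $A$, put
$$
R=R(Y,L):=\bigoplus_{n\geq0}H^0(Y,L^n),\qquad
M_A:=\bigoplus_{n\in\Z}H^0(Y,AL^n).
$$
The complement of the vertex in $\Spec R$ is $U=\Spec_Y\bigoplus_{n\in\Z}L^n$. Let $p\colon U\to Y$ be the projection. Then $M_A=H^0(U,p^*A)$ is a graded reflexive module, and $M_{\cO}=R$.

We denote by $\Diff(A,B)$ the space of global differential operators on $Y$ between line bundles $A$ and $B$. An operator $Q$ of order at most $j$ has the symbol
$$
\sigma_j(Q)\in H^0(Y,\,S_j\otimes A^{-1}B),\qquad S_j:=(\Sym^j\Omega^1_Y)^*.
$$

Let $\cE$ be the sheaf on $Y$ whose sections over $W$ are the differential operators of degree $k$ from $p^*A$ to $p^*B$ on $p^{-1}(W)$. Since the vertex has codimension at least two, $H^0(Y,\cE)=D(M_A,M_B)_k$. Restricting $P\in D(M_A,M_B)_k$ to local sections of degree $n$, we obtain
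$$
P[n]\in\Diff(AL^n,BL^{n+k})\qquad(n\in\Z).
$$
Clearly $\ord P[n]\leq\ord P$, and for homogeneous operators
\begin{equation}\label{eq:product}
(PQ)[n]=P[n+\deg Q]\circ Q[n].
\end{equation}

\begin{lemma}\label{lem:lift}
Put $E:=A^{-1}BL^k$, and suppose that $H^1(Y,S_i\otimes E)=0$ for $0\leq i<j$. Then for every $s\in H^0(Y,S_j\otimes E)$ there exists $P\in D(M_A,M_B)_k$ such that, for all $n\in\Z$, the operator $P[n]$ has order at most $j$ and $\sigma_j(P[n])=s$.
\end{lemma}

\begin{proof}
Let $H$ be the span of the functions $\Z\to K$ given by $n\mapsto\binom nr$ for $r\geq0$. These functions are linearly independent in every characteristic.

On an affine open set $W$ trivializing $A$, $B$, and $L$, we have $p^{-1}(W)=W\times\Spec K[t^{\pm1}]$. A section of $\cE$ over $W$ is uniquely a finite sum
$$
P=t^k\sum_r P_r\,t^r\partial_t^{(r)},
$$
where the $P_r$ are differential operators on $W$ and $\partial_t^{(r)}$ is the divided power of $\partial_t$. Then $P[n]=\sum_r\binom nrP_r$.

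Let $\cF_i\subseteq\cE$ consist of the sections $P$ such that every $P[n]$ has order at most $i$, and put $\cF_{-1}:=0$. On $W$, the condition says that every $P_r$ has order at most $i$. Hence $P\mapsto(n\mapsto\sigma_i(P[n]))$ gives an exact sequence
$$
0\longrightarrow\cF_{i-1}\longrightarrow\cF_i\longrightarrow
(S_i\otimes E)\otimes_KH\longrightarrow0.
$$
Cohomology on $Y$ commutes with direct sums. Thus the assumption implies $H^1(Y,\cF_{j-1})=0$, and $s\otimes1$ lifts to a global section of $\cF_j$.
\end{proof}

\section{Cones over Abelian Varieties}
\label{sec:abelian}

In this section, $Y$ is an abelian variety of dimension $g\geq1$, the line bundle $L$ is ample, and $R=R(Y,L)$. The characteristic of $K$ is still arbitrary. All the bundles $S_j$ are trivial.

We recall the following facts from \cite[\S\S6, 8, 16]{Mumford}. An ample line bundle on $Y$ has a nonzero section and no higher cohomology. A nontrivial element of $\Pic^0(Y)$ has no cohomology. Writing $\tau_y$ for the translation by $y$, we have $\tau_y^*L\otimes L^{-1}\in\Pic^0(Y)$, and this bundle is trivial for only finitely many $y$.

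\begin{lemma}\label{lem:finite}
The space $\Diff(L,L)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $\mu\colon Y\times Y\to Y$ be the addition, and put
$$
\Lambda:=\mu^*L\otimes p_1^*L^{-1},\qquad G:=R^gp_{2*}\Lambda,
$$
where $p_1,p_2$ are the projections. As the top direct image, $G$ commutes with arbitrary base change. Its fiber at $y$ is $H^g(Y,\tau_y^*L\otimes L^{-1})$. Hence $G$ has finite length.

Let $Y_j$ be the $j$-th infinitesimal neighborhood of the origin. The map $(x,y)\mapsto(x,x+y)$ identifies $Y\times Y_j$ with the $j$-th infinitesimal neighborhood of the diagonal. By Serre duality,
$$
\Hom(J^jL,L)^*\simeq H^g(Y,J^jL\otimes L^{-1})
\simeq H^g(Y\times Y_j,\Lambda)\simeq H^0(Y,G\otimes\cO_{Y_j}).
$$
Thus, for every $j$, the dimension of the space of operators of order at most $j$ is bounded by the length of $G$.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $B\in\Pic^0(Y)$ be nontrivial. Then neither $D(R,M_B)$ nor $D(M_{B^{-1}},R)$ is finitely generated over $D(R)$. In particular, $D(R)$ is neither right nor left coherent.
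\end{theorem}

\begin{proof}
Let $N$ be either of the two modules. We have $H^0(Y,L^k)=0$ for $k<0$, and $H^0(Y,BL^k)=0$ for $k\leq0$. Taking the symbols of the operators $P[n]$, we obtain
$$
D(R)_k=0\quad(k<0),\qquad N_k=0\quad(k\leq0).
$$
Suppose that $N$ is finitely generated. Then its part of degree one is generated over $D(R)_0$ by finitely many elements $P_1,\ldots,P_r$. Let $a$ bound their orders. By Lemma \ref{lem:finite}, there is also a bound $b$ for the orders of the elements of $\Diff(L,L)$.

If $N=D(R,M_B)$, each $P$ of degree one has the form $\sum_iP_iQ_i$ with $Q_i\in D(R)_0$. Then
$$
P[1]=\sum_iP_i[1]\circ Q_i[1]
$$
has order at most $a+b$. If $N=D(M_{B^{-1}},R)$, we have $P=\sum_iQ_iP_i$, and $P[0]=\sum_iQ_i[1]\circ P_i[0]$ has order at most $a+b$.

However, $BL$ is ample. By Lemma \ref{lem:lift}, for every $j$ there is $P\in N$ of degree one such that all $P[n]$ have order exactly $j$. This is a contradiction. The last assertion follows from Lemma \ref{lem:kernel}.
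\end{proof}

\begin{corollary}\label{cor:cubic}
Let $K_0$ be any field of characteristic different from three. Then the ring of $K_0$-linear differential operators of $K_0[x,y,z]/(x^3+y^3+z^3)$ is neither left nor right coherent.
\end{corollary}

\begin{proof}
Denote this ring by $D$, and let $K$ be the algebraic closure of $K_0$. A smooth plane cubic is projectively normal, so $D\otimes_{K_0}K$ is one of the rings in Theorem \ref{thm:abelian}.

Every matrix over $D\otimes K$ is defined over $D\otimes K_1$ for a finite extension $K_1$ of $K_0$, and $D\otimes K_1$ is free of finite rank over $D$. If $D$ were coherent on one side, the corresponding kernel would be finitely generated over $D\otimes K_1$, and hence over $D\otimes K$ after extension of scalars. Thus $D\otimes K$ would be coherent on that side.
\end{proof}

\section{Cones over Curves}
\label{sec:curves}

In this section, $K$ has characteristic zero. Let $Y$ be a smooth projective curve of genus $g\geq1$ with tangent bundle $T$. Let $L$ be ample, and put $R:=R(Y,L)$.

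For a nonzero operator $Q\in\Diff(A,B)$ of order $j$, we define its \emph{defect} by
\begin{equation}\label{eq:defect}
\delta(Q):=\deg(A^{-1}BT^j)=\deg B-\deg A-j(2g-2).
\end{equation}
This is the number of zeros of $\sigma_j(Q)$, so $\delta(Q)\geq0$. Since the characteristic is zero, both the order and the defect are additive under composition.

The following lemma is classical; for the passage from a scalar equation to a connection, see \cite[Chapter I, \S4]{Deligne}.

\begin{lemma}\label{lem:degree}
If $Q\in\Diff(A,B)$ has order $j\geq1$ and defect zero, then
$$
\deg A=-(j-1)(g-1)\leq0,\qquad \deg B=(j+1)(g-1)\geq0.
$$
\end{lemma}

\begin{proof}
The symbol of $Q$ is an isomorphism $T^{-j}A\to B$. Hence the homomorphism $J^jA\to B$ given by $Q$ splits the sequence
$$
0\longrightarrow T^{-j}A\longrightarrow J^jA\longrightarrow J^{j-1}A\longrightarrow0.
$$
Composing the section $J^{j-1}A\to J^jA$ with the natural map $J^jA\to J^1(J^{j-1}A)$, we obtain a connection on $J^{j-1}A$. In characteristic zero, a vector bundle with a connection on $Y$ has degree zero \cite{Atiyah}. Therefore
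$$
0=\sum_{i=0}^{j-1}\bigl(\deg A+i(2g-2)\bigr)=j\bigl(\deg A+(j-1)(g-1)\bigr).
$$
The value of $\deg B$ follows from \eqref{eq:defect}.
\end{proof}

\begin{corollary}\label{cor:zero}
Let $Q\in D(R)_m$, and let $Q'$ be either $Q[1]$ or $Q[-1-m]$. If $Q'$ is nonzero and has defect zero, then it has order zero.
\end{corollary}

\begin{proof}
The source of $Q[1]$ is $L$, and the target of $Q[-1-m]$ is $L^{-1}$. Since $\deg L>0$, the assertion follows from Lemma \ref{lem:degree}.
\end{proof}

We consider line bundles $B$ of degree $g$ such that, for all $k\in\Z$ and $j\geq0$,
\begin{equation}\label{eq:general}
\deg(BL^kT^j)<g\quad\Longrightarrow\quad H^0(Y,BL^kT^j)=0.
\end{equation}

\begin{lemma}\label{lem:general}
If $K$ is uncountable, then such a line bundle exists.
\end{lemma}

\begin{proof}
Fix $(k,j)$ with $d:=g+\deg(L^kT^j)<g$. The set of $B\in\Pic^g(Y)$ with $H^0(Y,BL^kT^j)\neq0$ is empty if $d<0$. Otherwise it is an image of the symmetric product $\Sym^dY$, so it is closed of dimension at most $d$. Countably many such sets cannot cover the $g$-dimensional variety $\Pic^g(Y)$.
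\end{proof}

\begin{lemma}\label{lem:minimal}
Let $B$ have degree $g$ and satisfy \eqref{eq:general}. Let $N$ be either $D(R,M_B)$ or $D(M_{B^{-1}},R)$.
\begin{enumerate}
\item[{\rm(1)}] If $P\in N$ is homogeneous and $P[n]\neq0$, then $\delta(P[n])\geq g$.
\item[{\rm(2)}] For arbitrarily large $j$, there is a homogeneous $P\in N$ such that every $P[n]$ has order $j$ and defect $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ has degree $k$ and $P[n]$ has order $j$, then $\sigma_j(P[n])$ is a nonzero section of $BL^kT^j$. Hence (1) follows from \eqref{eq:general}.

For (2), let $r$ be a positive integer, and put
$$
j:=r\deg L,\qquad k:=r(2g-2).
$$
Then $BL^kT^j$ has degree $g$, and it has a nonzero section by the Riemann--Roch theorem. For $i<j$,
$$
\deg(BL^kT^i)=g+(j-i)(2g-2)>2g-2,
$$
so $H^1(Y,BL^kT^i)=0$. Now Lemma \ref{lem:lift} gives the required $P$.
\end{proof}

\begin{theorem}\label{thm:curve}
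Let $B$ have degree $g$ and satisfy \eqref{eq:general}. Then neither $D(R,M_B)$ nor $D(M_{B^{-1}},R)$ is finitely generated over $D(R)$.
\end{theorem}

\begin{proof}
Suppose that $D(R,M_B)$ is generated by homogeneous elements $P_1,\ldots,P_r$. Take $P$ as in Lemma \ref{lem:minimal} (2), with $j>\ord P_i$ for all $i$. Write $P=\sum_iP_iQ_i$ with $Q_i\in D(R)_{m_i}$, where $m_i=\deg P-\deg P_i$. By \eqref{eq:product},
$$
P[1]=\sum_iP_i[1+m_i]\circ Q_i[1].
$$
Some term on the right has order at least $j$. It has the same source and target as $P[1]$, and $2g-2\geq0$. Hence, by \eqref{eq:defect}, its defect is at most $g$:
$$
\delta(P_i[1+m_i])+\delta(Q_i[1])\leq g.
$$
Lemma \ref{lem:minimal} (1) gives $\delta(Q_i[1])=0$, so $Q_i[1]$ has order zero by Corollary \ref{cor:zero}. The term therefore has order at most $\ord P_i<j$, a contradiction.

Next suppose that $D(M_{B^{-1}},R)$ is generated by homogeneous elements $P_1,\ldots,P_r$. Choose $P$ and $j$ in the same way. Put $k:=\deg P$, and write $P=\sum_iQ_iP_i$ with $Q_i$ of degree $m_i=k-\deg P_i$. Then
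$$
P[-1-k]=\sum_iQ_i[-1-m_i]\circ P_i[-1-k].
$$
For a term of order at least $j$, we obtain $\delta(Q_i[-1-m_i])=0$ as before. By Corollary \ref{cor:zero}, this factor has order zero, which is again a contradiction.
\end{proof}

\begin{example}\label{ex:cubic}
Let $R=K[x,y,z]/(x^3+y^3+z^3)$, $Y=\Proj R$, and $L=\cO_Y(1)$. The common zero scheme of $x+y$ and $z$ on $Y$ is the reduced point $q=(1:-1:0)$. Put $B:=\cO_Y(q)$. Since $T$ is trivial and $\deg(BL^k)=1+3k$, condition \eqref{eq:general} holds. The exact sequences
$$
0\longrightarrow BL^{n-1}\longrightarrow L^n\oplus L^n
\xrightarrow{\ (x+y,\ z)\ }B^{-1}L^{n+1}\longrightarrow0
$$
identify the kernel of $(x+y,z)\colon R^2\to R$ with $M_B$, up to a shift of degrees. Hence the kernel of $(x+y,z)\colon D(R)^2\to D(R)$ is $D(R,M_B)$. By Theorem \ref{thm:curve}, the right ideal
$$
(x+y)D(R)+zD(R)
$$
is not finitely presented. The kernel is also isomorphic to $(x+y)D(R)\cap zD(R)$, so this intersection of two principal right ideals is not finitely generated.
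\end{example}

\section{Coherence}
\label{sec:coherence}

In this section, $K=\C$. A normal surface singularity is \emph{quasi-homogeneous} if its complete local ring is that of the vertex of a positively graded algebra. It is a \emph{quotient singularity} if its complete local ring is $\C[[u,v]]^G$ for a finite subgroup $G$ of $\mathrm{GL}_2(\C)$.

We reduce to cones by the following result of Pinkham \cite{Pinkham}. We recall the argument in the form that we need.

\begin{lemma}\label{lem:pinkham}
Let $R$ be a positively graded normal domain of dimension two whose vertex is not a quotient singularity. Then there are a smooth projective curve $Y$ of positive genus, an ample line bundle $L$, and, after rescaling the grading, a finite graded extension $R\subseteq R(Y,L)$ which is \'etale outside the vertex.
\end{lemma}

\begin{proof}
We may assume that $\C^*$ acts effectively on the complement $U$ of the vertex. A normal surface singularity with finite local fundamental group is a quotient singularity \cite{Brieskorn}. Hence $\pi_1(U)$ is infinite.

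The map $U\to C:=\Proj R$ is a Seifert $\C^*$-bundle. Let $e_1,\ldots,e_r\geq2$ be the multiplicities of its multiple fibers. If $C=\PP^1$ and $r\leq2$, the link is a lens space, which is excluded. In all other cases, the theorem of Bundgaard--Nielsen and Fox provides a finite Galois cover $Y\to C$ with ramification indices exactly $e_i$ at the corresponding points and no other ramification.

Near a multiple fiber, $U$ has the form $(\C^*\times\Delta)/(\Z/e_i\Z)$, where $\Delta$ is a disc and the action is faithful on both factors. The normalization $U'$ of $U\times_CY$ is locally $\C^*\times\Delta$. Thus $U'$ is finite \'etale over $U$, and it is a principal $\C^*$-bundle over $Y$. Write $U'=\Spec_Y\bigoplus_{n\in\Z}L^n$. The ring $H^0(U',\cO)$ is the integral closure of $R$ in $\C(U')$, and so it is a finite graded extension of $R$. It follows that $\deg L>0$ and that this ring is $R(Y,L)$. If $Y$ were $\PP^1$, then $\pi_1(U')$, and hence $\pi_1(U)$, would be finite.
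\end{proof}

\begin{theorem}\label{thm:local}
Let $S$ be a finitely generated normal domain over $\C$. Suppose that its completion at some closed point is isomorphic to that of $R[u_1,\ldots,u_m]$ at the vertex, where $m\geq0$ and $R$ is one of the following:
\begin{enumerate}
\item[{\rm(1)}] a positively graded normal domain of dimension two whose vertex is not a quotient singularity;
\item[{\rm(2)}] $R(Y,L)$ for an abelian variety $Y$ of positive dimension and an ample line bundle $L$.
\end{enumerate}
Then $D(S)$ is neither left nor right coherent.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:necessary}, it is enough to find graded reflexive $R$-modules $M$ and $M'$ such that $D(R,M)$ and $D(M',R)$ are not finitely generated. In case (2), Theorem \ref{thm:abelian} provides them.

In case (1), take $R\subseteq R(Y,L)$ as in Lemma \ref{lem:pinkham}, and $B$ as in Lemma \ref{lem:general}. By Theorem \ref{thm:curve} and Lemma \ref{lem:cover}, the modules $M_B$ and $M_{B^{-1}}$, regarded as $R$-modules, have the required properties.
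\end{proof}

\begin{theorem}\label{thm:main}
Let $\Spec S$ be a normal complex affine surface all of whose singularities are quasi-homogeneous. Then the following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $D(S)$ is right coherent.
\item[{\rm(2)}] $D(S)$ is left coherent.
\item[{\rm(3)}] $D(S)$ is left and right Noetherian.
\item[{\rm(4)}] All singularities of $\Spec S$ are quotient singularities.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1) and (2). Each of (1) and (2) implies (4) by Theorem \ref{thm:local}.

The implication from (4) to (3) is known. For a finite group $G\subseteq\mathrm{GL}_2(\C)$, the graded algebra $\Gr D(\C[u,v]^G)$ associated with the order filtration is finitely generated \cite{Kantor,Levasseur}. By \eqref{eq:etale}, the formation of $\Gr D$ commutes with \'etale base change. Under (4), it follows from \cite[Corollary 2.6]{Artin} that the commutative $S$-algebra $\Gr D(S)$ becomes finitely generated on an \'etale cover. By faithfully flat descent it is finitely generated, and (3) follows.
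\end{proof}

Our argument needs a grading at the singular point. We expect that the equivalence of the first three conditions does not.

\begin{conjecture}
Let $S$ be a finitely generated normal domain over $\C$. If $D(S)$ is left or right coherent, then it is left and right Noetherian.
\end{conjecture}

\begin{remark}
The conjecture holds for the varieties in Theorems \ref{thm:local} and \ref{thm:main}. Its analogue in positive characteristic fails already for $K[x]$, by Eriksen's theorem \cite{Eriksen}. Theorem \ref{thm:abelian} shows that smoothness in that theorem cannot be weakened to normality.
\end{remark}

\end{document}
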